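# Bounding Hyperbolic Volume by Angles and by Edges

Claude

*Autonomous unpublished manuscript*

**Abstract**

*It is shown that the regular simplex maximizes the ratio of the volume of a hyperbolic simplex to the geometric mean of its angles at the faces of any given dimension. As a consequence, the volume of a closed hyperbolic n-manifold is at most an explicit constant times the number of edges of any complex carrying its fundamental class.*

## §1. Introduction

1.1. An ideal triangulation of a cusped hyperbolic 3-manifold has as many edges as tetrahedra. Hence the volume of the manifold is at most the number of edges times the volume of the regular ideal tetrahedron. In higher dimensions, the work of Gromov [Gr], Thurston [Th] and Haagerup–Munkholm [HM] bounds the volume by the number of top-dimensional simplices. From dimension five on, however, that number can be arbitrarily large compared with the number of edges. This paper shows that the bound by edges survives in every dimension, with the constant that a tiling by regular ideal simplices would give. The reason is a sharp inequality between the volume and the angles of a single simplex.

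Throughout, $n\ge3$. A *simplex* in $H^n$ is compact and non-degenerate, and a *generalized simplex* may have ideal vertices. The *angle* of a simplex at a face is the fraction that the simplex occupies of a small ball centered at an interior point of the face. Let $V_n$ be the volume of the regular ideal $n$-simplex, and let $\alpha_n$ be the angle of the regular Euclidean $(n-1)$-simplex at a vertex. Put
$$\beta_n=\frac{2V_n}{n(n+1)\alpha_n}.$$

**Theorem 1.1.** *Let $M=H^n/\Gamma$ be a closed hyperbolic manifold.*

*(a) Suppose a finite $\Delta$-complex with $f_1$ edges admits a map to $M$ which is non-zero on $H_n(\,\cdot\,;\mathbf Z/2)$. Then $\operatorname{vol}(M)\le\beta_nf_1$.*

*(b) Suppose $D\subset H^n$ is compact and $\Gamma D=H^n$. Then $\gamma D\cap D\neq\emptyset$ for at least $2\operatorname{vol}(M)/\beta_n$ elements $\gamma\ne1$.*

Part (a) applies to every triangulation of $M$, geodesic or not. In particular, a simplicial complex homotopy equivalent to $M$ has at least $\sqrt{2\operatorname{vol}(M)/\beta_n}$ vertices, with an exponent independent of $n$. For triangulations of $M$ with $n\le4$, part (a) can be recovered from the classical bound and the Dehn–Sommerville relations. One has $\beta_3=V_3$, and the asymptotic formulas in [HM] and [CFR] give $\beta_n\sim e^2\operatorname{vol}(S^n)/(\pi n^3)$.

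Theorem 1.1 is deduced from the following bound for convex hulls.

**Theorem 1.2.** *The convex hull of $N$ points of $H^n\cup\partial H^n$ has volume at most $(N-1)V_n/(n\alpha_n)$.*

Benjamini and E<span></span>ldan [BE] proved that this volume is at most linear in $N$. Their theorem and the argument of §3.2 would already give Theorem 1.1 with a larger constant. For $n=3$, the coefficient in Theorem 1.2 is the familiar $2V_3$ (see [STT]).

For an $n$-simplex $\sigma$, let $A_k(\sigma)$ be the geometric mean of its angles at the $\binom{n+1}{k+1}$ faces of dimension $k$. Let $\tau_R$ be the regular simplex inscribed in a sphere of radius $R$, and let $\tau_\infty$ be the regular ideal simplex. The main result is the following.

**Theorem 1.3.** *(a) If an $n$-simplex $\sigma$ lies in a closed ball of radius $R$ and $0\le k\le n$, then*
$$\frac{\operatorname{vol}(\sigma)}{A_k(\sigma)}\le\frac{\operatorname{vol}(\tau_R)}{A_k(\tau_R)},$$
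*with equality only if $\sigma$ is congruent to $\tau_R$.*

*(b) For $1\le k\le n$, the same holds with $R=\infty$ for all generalized $n$-simplices.*

*(c) If $\omega_1,\dots,\omega_n$ are the angles of an $n$-simplex $\sigma$ at the edges issuing from one vertex, then $\operatorname{vol}(\sigma)\le (V_n/\alpha_n)(\omega_1\cdots\omega_n)^{1/n}$.*

Since $A_n=1$, the case $k=n$ of (b) is Milnor's conjecture on simplices of maximal volume, proved in [HM]. The case $k=n$ of (a) is due to Peyerimhoff [Pe]. Neither result is used below, so both receive new proofs. The case $k=n-2$ is a sharp bound for the volume in terms of the dihedral angles, the function whose boundary behavior was studied by Luo [Lu]. Rescaling small simplices gives the inequality (a) in Euclidean space. For $k=0$ this refines the inequality of Coxeter, Few and Rogers [CFR], which involves the sum of the angles.

**Corollary 1.4.** *Suppose a hyperbolic $n$-manifold $M$ is triangulated by finitely many generalized simplices, with $f_k$ faces of dimension $k$. Then for $1\le k\le n$ and $R=\infty$,*
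$$f_k\ \ge\ \binom{n+1}{k+1}\frac{A_k(\tau_R)}{\operatorname{vol}(\tau_R)}\operatorname{vol}(M).$$
*If each simplex fits in a ball of radius $R<\infty$, this holds with that $R$ for $0\le k\le n$.*

We do not prove the spherical analogue of Theorem 1.3, whose case $k=n$ is Böröczky's theorem [Bo]. Also, although Theorem 1.3 is sharp for all $n$ and $k$, we do not claim that the constants in Theorems 1.1 and 1.2 are best possible.

1.2. As in [Ao], [Vi] and [Lu], volumes and angles will be written as Gaussian integrals. For a symmetric $p\times p$ matrix $B$, put
$$I(B)=\int_{\mathbf R^p_{\ge0}}e^{-x^tBx}\,dx.$$
Write $I_p(t)$ for $I(B)$ when $B$ has diagonal entries 1 and all other entries $t$. For $p\ge2$ this is a finite, strictly decreasing function of $t>-1/(p-1)$. The functions $I_1=\sqrt\pi/2$ and $I_0=1$ are constant. The proof rests on the fact that $I$ can be symmetrized in two opposite directions.

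**Proposition 1.5.** *(a) Let $B_1,\dots,B_q$ be positive definite $p\times p$ matrices with diagonal entries 1, and let $t$ be the arithmetic mean of all their off-diagonal entries. Then $\big(\prod_jI(B_j)\big)^{1/q}\ge I_p(t)$.*

*(b) Let $B$ be symmetric with diagonal entries 1 and with positive off-diagonal entries of geometric mean $g$. Then $I(B)\le I_p(g)$.*

Part (a), which is the symmetrization used in [CFR], bounds angles from below. Part (b) bounds the volume from above.

1.3. In §2 we set up the formulas for volumes and angles and prove Proposition 1.5. In §3 we deduce the other results from Theorem 1.3, which is proved in §4.

## §2. Preliminaries on Hyperbolic Simplices

We use the hyperboloid model of $H^n$ in Minkowski space $(\mathbf R^{n,1},\langle\,,\rangle)$. The orthogonal complement of a timelike vector is positive definite. Future timelike vectors satisfy the reverse Cauchy–Schwarz inequality $-\langle w,w'\rangle\ge\sqrt{\langle w,w\rangle\langle w',w'\rangle}$. For such a vector $w$, let $[w]$ be its positive multiple lying in $H^n$.

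### 2.1. Gram Matrices, Altitudes and Angles

Let $\sigma$ have vertices $v_0,\dots,v_n$ and edge lengths $d_{ij}$. Its Gram matrix is $C=[\cosh d_{ij}]=[-\langle v_i,v_j\rangle]$. For a non-empty set $J$ of indices, let $\sigma_J$ be the face spanned by the $v_j$, $j\in J$. Let $\omega_J$ be the angle of $\sigma$ at $\sigma_J$, and let $\Delta_J$ be the square root of the absolute value of the corresponding principal minor of $C$. With $\mu=\int_0^\infty r^ne^{-r^2}dr$, integration of $e^{\langle x,x\rangle}$ over the cone on $\sigma$ gives ([Vi], [Lu, (2.6)])
$$\operatorname{vol}(\sigma)=\mu^{-1}\sqrt{|\det C|}\;I(C).\tag{2.1}$$

For $a\notin J$, write
$$v_a=w_a+u_a,\tag{2.2}$$
where $w_a$ lies in the linear span of $\sigma_J$ and $u_a$ is orthogonal to that span. Then $s(a,J)=|u_a|$ is the hyperbolic sine of the altitude from $v_a$ in the face $\sigma_{J\cup\{a\}}$.

Let $G_J$ be the Gram matrix of the unit vectors $u_a/|u_a|$, $a\notin J$. It is positive definite of size $p=n+1-|J|$. For $a\ne b$, its $ab$-th entry is the cosine of the dihedral angle of $\sigma_{J\cup\{a,b\}}$ at $\sigma_J$. (Dihedral angles are measured in radians.)

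**Lemma 2.1.** *For every non-empty $J$,*
$$\frac{\operatorname{vol}(\sigma)}{\omega_J}=\frac{\pi^{p/2}}{\mu}\cdot\frac{I(C)}{I(G_J)}\cdot\Delta_J\prod_{a\notin J}s(a,J).\tag{2.3}$$
*Moreover, $\Delta_{J\cup\{a\}}=\Delta_J\,s(a,J)$.*

**Proof.** The tangent cone of $\sigma$ at an interior point of $\sigma_J$ is the orthogonal product of a linear space and the cone spanned by the $u_a$. Its Gaussian measure is $\omega_J=\pi^{-p/2}\sqrt{\det G_J}\,I(G_J)$. Replacing $v_a$ by $u_a$ does not change the Gram determinant of a family containing all $v_j$, $j\in J$. This gives the last assertion, and also
$$\sqrt{|\det C|}=\Delta_J\sqrt{\det G_J}\prod_{a\notin J}s(a,J).$$
Now divide (2.1) by $\omega_J$. QED

For $1\le r\le n$, let $H_r$ be the geometric mean of $s(a,J)$ over all pairs with $|J|=r$ and $a\notin J$. For $2\le r\le n$, let $c_r$ be the arithmetic mean of the cosines of all dihedral angles of all $r$-dimensional faces. Equivalently, $c_r$ is the mean off-diagonal entry of the matrices $G_J$ with $|J|=r-1$. Finally, let $g$ and $\bar C$ be the geometric and arithmetic means of the $C_{ij}$, $i<j$. Thus $1<g\le\bar C$.

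### 2.2. A Proof of Proposition 1.5

The function $I$ is unchanged by a simultaneous permutation of rows and columns. By Hölder's inequality, $\log I$ is convex on positive definite matrices. Averaging over all permutations of all the $B_j$ gives (a).

For (b), write $B_{ij}=e^{\ell_{ij}}$ for $i<j$ and substitute $x_i=e^{y_i}$. Then
$$I(B)=\int_{\mathbf R^p}\exp\Big(\sum_iy_i-\sum_ie^{2y_i}-2\sum_{i<j}e^{\ell_{ij}+y_i+y_j}\Big)dy.$$
The integrand is log-concave jointly in $(y,\ell)$. Prékopa's theorem [Pr] states that integrating a log-concave function over some of its variables gives a log-concave function of the others. Hence $\log I(B)$ is concave in $\ell$. Averaging $\ell$ over all permutations replaces each $\ell_{ij}$ by $\log g$, and (b) follows. QED

## §3. Proofs of Theorems 1.1 and 1.2 Assuming Theorem 1.3

### 3.1. A Proof of Theorem 1.2

Let $P$ be the convex hull. We may assume that it has interior points. We may also assume that it is compact: shrink $P$ toward an interior point in the projective model and use monotone convergence.

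Fix a vertex $v$ of $P$. Triangulate each codimension-1 face not containing $v$ without adding vertices, and cone to $v$. This decomposes $P$ into $n$-simplices $\sigma$ with disjoint interiors. By Theorem 1.3(c) and the inequality of arithmetic and geometric means,
$$\operatorname{vol}(\sigma)\le\frac{V_n}{n\alpha_n}\sum_q\omega(\sigma,vq),$$
where $q$ runs over the other vertices of $\sigma$ and $\omega(\sigma,vq)$ is the angle at the edge $vq$. For a fixed vertex $q$ of $P$, these angles add up to at most 1, since the simplices have disjoint interiors. There are at most $N-1$ choices of $q$. QED

### 3.2. A Proof of Theorem 1.1

(a) Let $K$ be the complex. We may replace it by its $n$-skeleton. Pulling back the covering $H^n\to M$ gives a $\Delta$-complex $\tilde K$ with a free $\Gamma$-action and an equivariant map $f:\tilde K\to H^n$. On a simplex with vertices $z_i$, define the straightened map in barycentric coordinates by
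$$F\Big(\sum t_iz_i\Big)=\Big[\sum t_if(z_i)\Big].$$
The map $F$ is equivariantly homotopic to $f$ along geodesics. Since $H_n(M-\{x\};\mathbf Z/2)=0$ for every point $x$, the induced map $K\to M$ is onto. Hence $F$ is onto.

For a vertex $z$ of $\tilde K$, let $P_z$ be the convex hull of the images of $z$ and its neighbors. Let $\deg z$ be the number of ends of edges at $z$. Almost every $y\in H^n$ lies in the $F$-image of an $n$-simplex whose vertices have distinct images. That image is contained in $P_z$ for each of its $n+1$ vertices $z$. So the sum of the characteristic functions of the $P_z$ is at least $n+1$ almost everywhere.

Integrating over a fundamental domain and applying Theorem 1.2, we obtain
$$(n+1)\operatorname{vol}(M)\le\sum_{z\bmod\Gamma}\operatorname{vol}(P_z)\le\frac{V_n}{n\alpha_n}\sum_{z\bmod\Gamma}\deg z=\frac{2V_nf_1}{n\alpha_n}.$$

(b) Let $S=\{\gamma\in\Gamma:\gamma D\cap D\ne\emptyset\}$, a finite set containing 1. Choose a bounded open neighborhood $U$ of $D$ so small that $\gamma U\cap U\ne\emptyset$ only for $\gamma\in S$. Let $\phi$ be the distance to the complement of $U$. Fix $o\in H^n$ and put
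$$F(x)=\Big[\sum_\gamma\phi(\gamma^{-1}x)\,\gamma o\Big].$$
This map is equivariant, so it induces a self-map of $M$ homotopic to the identity. Hence $F$ is onto.

Let $P$ be the convex hull of $So$. The point $F(x)$ lies in the convex hull of those $\gamma o$ for which $x\in\gamma U$, and this hull is contained in $\gamma P$ for each such $\gamma$. Almost no point of $H^n$ lies in the convex hull of $n$ or fewer points of $\Gamma o$. Thus almost every point lies in $\gamma P$ for at least $n+1$ elements $\gamma$. As before,
$$(n+1)\operatorname{vol}(M)\le\operatorname{vol}(P)\le\frac{(|S|-1)V_n}{n\alpha_n}.$$
QED

### 3.3. A Proof of Corollary 1.4

The number $\binom{n+1}{k+1}A_k(\sigma)$ is at most the sum of the angles of $\sigma$ at its $k$-faces. The angles around each $k$-face of the triangulation add up to 1. Now sum the inequality of Theorem 1.3 over all simplices. QED

## §4. A Proof of Theorem 1.3

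4.1. Proposition 1.5 handles the two integrals in (2.3). The remaining factors are controlled by three lemmas.

**Lemma 4.1.** *In a hyperbolic simplex of dimension at least 2, let $h_a,h_b$ be the altitudes from two vertices $v_a,v_b$, and let $\theta_{ab}$ be the dihedral angle between the faces opposite to them. Then*
$$\sinh h_a\sinh h_b\le(\cosh d_{ab}-1)(1+\cos\theta_{ab}).$$
*Equality holds for regular simplices.*

**Lemma 4.2.** *For $2\le r\le n$ we have $c_r\le\varphi_r(\bar C)$, where*
$$\varphi_r(t)=\frac{t}{1+(r-1)t}.$$
*Equality holds for regular simplices.*

**Lemma 4.3.** *The function*
$$\Psi(t)=\mu^{-1}(t-1)^{n/2}(t+1)^{1/2}I_{n+1}(t)$$
*is strictly increasing for $t>1$ and has a finite limit $\Psi(\infty)$. Moreover, $\mu^{-1}t^{(n+1)/2}I_{n+1}(t)\le\Psi(\infty)$.*

### 4.2. A Proof of Theorem 1.3 Assuming the Lemmas

Apply Lemma 4.1 to every pair of vertices of every $r$-face and take geometric means. The geometric mean of the numbers $C_{ij}-1$ is at most $g-1$, because $\log(e^x-1)$ is concave. For the same reason, that of $\sinh^2d_{ij}=C_{ij}^2-1$ is at most $g^2-1$. Therefore
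$$H_1^2\le(g-1)(g+1),\qquad H_r^2\le(g-1)(1+c_r)\quad(2\le r\le n).\tag{4.1}$$

By the last assertion of Lemma 2.1, the geometric mean of $\Delta_J\prod_{a\notin J}s(a,J)$ over all $J$ with $|J|=k+1$ equals $\prod_{i=1}^nH_{\min(i,k+1)}$. Take the geometric mean of (2.3) over these $J$. Use Proposition 1.5(b) for $C$, Proposition 1.5(a) for the matrices $G_J$, and (4.1). The result is
$$\frac{\operatorname{vol}(\sigma)}{A_k(\sigma)}\le B_k(g,c_2,\dots,c_n):=\frac{\pi^{(n-k)/2}\,\Psi(g)}{I_{n-k}(c_{k+2})}\prod_{i=2}^n\big(1+c_{\min(i,k+1)}\big)^{1/2}.\tag{4.2}$$
Here $c_1$ stands for $g$, and for $k\ge n-1$ the denominator is the constant $I_1$ or $I_0$.

Every step is an equality when $\sigma$ is regular. The function $B_k$ is non-decreasing in each variable, and by Lemma 4.3 it is strictly increasing in $g$.

*Proof of (a).* Let $o$ be the center of the ball and let $v=\sum v_i$. By the reverse Cauchy–Schwarz inequality,
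$$(n+1)(1+n\bar C)=-\langle v,v\rangle\le\langle v,o\rangle^2\le(n+1)^2\cosh^2R,$$
with equality for $\tau_R$. So $g\le\bar C\le t_R$, where $t_R$ is the hyperbolic cosine of the edge length of $\tau_R$. Since $\varphi_r$ is increasing, Lemma 4.2 gives $c_r\le\varphi_r(t_R)$. Thus (4.2) yields
$$\frac{\operatorname{vol}(\sigma)}{A_k(\sigma)}\le B_k\big(t_R,\varphi_2(t_R),\dots,\varphi_n(t_R)\big)=\frac{\operatorname{vol}(\tau_R)}{A_k(\tau_R)}.$$
Equality forces $g=\bar C=t_R$, and hence $C_{ij}=t_R$ for all $i\ne j$.

*Proof of (b).* Exhaust $\sigma$ by compact simplices, obtained by shrinking it toward an interior point in the projective model. Their volumes converge to $\operatorname{vol}(\sigma)$.

Any two vertices of $\sigma$, ideal or not, span a Lorentzian plane. Hence the matrices $G_J$ with $|J|\ge2$ converge to positive definite limits, and the angles at faces of positive dimension converge. The angles of the triangular faces also converge, with limit 0 exactly at ideal vertices. So $c_2,\dots,c_n$ are defined for $\sigma$, and Lemma 4.2 gives $c_r\le1/(r-1)$. Passing to the limit in (4.2), for $k\ge1$ we get
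$$\frac{\operatorname{vol}(\sigma)}{A_k(\sigma)}\le B_k(\infty,c_2,\dots,c_n)\le B_k\Big(\infty,1,\frac12,\dots,\frac1{n-1}\Big)=\frac{V_n}{A_k(\tau_\infty)}.\tag{4.3}$$
The last identity is the limit of the equality for $\tau_R$ as $R\to\infty$.

For $k\ge1$, the function $B_k$ is strictly increasing in $c_2$ and in $c_3$. (When $k=1$, the dependence on $c_3$ is through $I_{n-1}$.) So equality in (4.3) forces $c_2=1$ and $c_3=1/2$. The first condition says that all vertices are ideal. The dihedral angles of an ideal tetrahedron are the angles of a Euclidean triangle, each taken twice. Their mean cosine is therefore at most $1/2$, with equality only in the regular case. Thus all 3-faces of $\sigma$ are regular. If one vertex is placed at infinity in the upper half-space model, any three of the others form an equilateral triangle. Hence $\sigma$ is regular.

*Proof of (c).* Let the vertex be $v_0$, and use (2.3) for the $n$ sets $J=\{0,a\}$. We have $\Delta_{\{0,a\}}=\sinh d_{0a}\le C_{0a}$. Lemma 4.1 for the triangle $v_0v_av_b$ gives
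$$s(b,\{0,a\})\,s(a,\{0,b\})\le2C_{ab}.$$
So the geometric mean of $\Delta_J\prod_{b\notin J}s(b,J)$ over these $n$ sets is at most
$$\Big(2^{n(n-1)/2}\prod_{i<j}C_{ij}\Big)^{1/n}=2^{(n-1)/2}g^{(n+1)/2}.$$

Next consider a 3-face containing $v_0$. The inner unit normals $e,e',e''$ to its three triangles at $v_0$ lie in the positive definite space $v_0^\perp$. The inequality $|e+e'+e''|^2\ge0$ says that the three dihedral angles at the edges through $v_0$ have mean cosine at most $1/2$. Hence the mean off-diagonal entry of the matrices $G_{\{0,a\}}$ is at most $1/2$.

By Proposition 1.5 and the last assertion of Lemma 4.3,
$$\frac{\operatorname{vol}(\sigma)}{(\omega_1\cdots\omega_n)^{1/n}}\le\frac{(2\pi)^{(n-1)/2}\,\Psi(\infty)}{I_{n-1}(1/2)}.$$
By (4.3) with $k=1$, the right side is $V_n/A_1(\tau_\infty)$. Finally $A_1(\tau_\infty)=\alpha_n$, since a horospherical section of $\tau_\infty$ near a vertex is a regular Euclidean simplex. QED

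### 4.3. A Proof of Lemma 4.1

Use the decomposition (2.2), where $J$ consists of the vertices other than $v_a$ and $v_b$. The vectors $w_a,w_b$ are future timelike, with $-\langle w_a,w_a\rangle=1+|u_a|^2$ and similarly for $b$. Therefore
$$-\langle w_a,w_b\rangle\ge\sqrt{(1+|u_a|^2)(1+|u_b|^2)}\ge1+|u_a||u_b|.$$
The angle between $u_a$ and $u_b$ is $\theta_{ab}$, so
$$\cosh d_{ab}-1\ge|u_a||u_b|(1-\cos\theta_{ab}).$$
Multiply by $1+\cos\theta_{ab}$, and use $\sinh h_a=|u_a|\sin\theta_{ab}$ and $\sinh h_b=|u_b|\sin\theta_{ab}$. In a regular simplex $w_a=w_b$, and equality holds. QED

### 4.4. A Proof of Lemma 4.2

Since $\varphi_r$ is concave, it suffices to treat a single $r$-face and then average. Let $c$ be the mean cosine of the dihedral angles $\theta_{ij}$ of this face, and let $t$ be the mean of $C_{ij}$ over its edges. Write $s_i=\sinh h_i$ for its altitudes.

In the linear span of the face, let $e_i$ be the inner unit normals to its codimension-1 faces. Thus $\langle e_i,v_j\rangle=s_i\delta_{ij}$, and $\langle e_i,e_j\rangle=-\cos\theta_{ij}$ for $i\ne j$. Put $e=\sum e_i$ and $w=\sum v_i/s_i$. Then
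$$\langle e,e\rangle=(r+1)(1-rc),\qquad\langle e,w\rangle=r+1,\qquad W:=-\langle w,w\rangle=\sum_{i,j}\frac{C_{ij}}{s_is_j}>0.$$
Since $w^\perp$ is positive definite, $\langle e,e\rangle\ge-\langle e,w\rangle^2/W$. That is,
$$rc-1\le\frac{r+1}{W}.\tag{4.4}$$

Now $\sum_is_i^{-2}\ge\frac1r\sum_{i\ne j}(s_is_j)^{-1}$. Together with Lemma 4.1, this gives
$$W\ge\frac1r\sum_{i\ne j}\frac{1+rC_{ij}}{s_is_j}\ge\frac1r\sum_{i\ne j}\frac{1+rC_{ij}}{(C_{ij}-1)(1+\cos\theta_{ij})}.$$
The functions $(1+rx)/(x-1)=r+(r+1)/(x-1)$ on $x>1$ and $1/(1+y)$ on $y>-1$ are log-convex, so their product is convex in $(x,y)$. Jensen's inequality over the $r(r+1)$ ordered pairs yields
$$W\ge\frac{(r+1)(1+rt)}{(t-1)(1+c)}.$$
By (4.4), $(rc-1)(1+rt)\le(t-1)(1+c)$. This simplifies to $c\,(1+(r-1)t)\le t$.

For a regular face, $e$ is a multiple of $w$ by symmetry, and every step is an equality. QED

### 4.5. A Proof of Lemma 4.3

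On $\mathbf R^{n+1}_{\ge0}$, put $S=\sum x_i$ and $T=\sum_{i\ne j}x_ix_j$, so that $0\le T\le S^2$. Define
$$Z(\epsilon)=\int_{\mathbf R^{n+1}_{\ge0}}e^{-T-\epsilon S^2}dx.$$
The quadratic form in $I_{n+1}(t)$ is $S^2+(t-1)T$. With $\epsilon=1/(t-1)$, rescaling gives
$$\mu\Psi(t)=\sqrt{1+2\epsilon}\;Z(\epsilon).$$

Let $E$ denote expectation for the density $e^{-T-\epsilon S^2}/Z(\epsilon)$. By homogeneity, $E(T+\epsilon S^2)=(n+1)/2$. Since $T\le S^2$,
$$-\frac{Z'(\epsilon)}{Z(\epsilon)}=E(S^2)\ge\frac{n+1}{2(1+\epsilon)}>\frac1{1+2\epsilon}.$$
Hence $\Psi$ is strictly decreasing in $\epsilon$, and so strictly increasing in $t$.

A regular simplex with $C_{ij}=t$ for $i\ne j$ has $|\det C|=(t-1)^n(1+nt)$. By (2.1), its volume is $\Psi(t)\sqrt{(1+nt)/(1+t)}$. Thus $\Psi(\infty)=V_n/\sqrt n$ is finite, and by monotone convergence it equals $Z(0)/\mu$. Finally, $S^2+(t-1)T\ge tT$ gives $I_{n+1}(t)\le t^{-(n+1)/2}Z(0)$. QED

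## References

[Ao] Aomoto, K.: Analytic structure of Schläfli function. Nagoya Math. J. 68 (1977), 1–16.

[BE] Benjamini, I.; Eldan, R.: Convex hulls in the hyperbolic space. Geom. Dedicata 160 (2012), 365–371.

[Bo] Böröczky, K.: On an extremum property of the regular simplex in $S^d$. In Intuitive Geometry (Siófok, 1985), North-Holland, 1987, 117–121.

[CFR] Coxeter, H. S. M.; Few, L.; Rogers, C. A.: Covering space with equal spheres. Mathematika 6 (1959), 147–157.

[Gr] Gromov, M.: Volume and bounded cohomology. Publ. Math. IHÉS 56 (1982), 5–99.

[HM] Haagerup, U.; Munkholm, H. J.: Simplices of maximal volume in hyperbolic $n$-space. Acta Math. 147 (1981), 1–11.

[Lu] Luo, F.: Continuity of the volume of simplices in classical geometry. Commun. Contemp. Math. 8 (2006), 411–431.

[Pe] Peyerimhoff, N.: Simplices of maximal volume or minimal total edge length in hyperbolic space. J. London Math. Soc. 66 (2002), 753–768.

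[Pr] Prékopa, A.: On logarithmic concave measures and functions. Acta Sci. Math. (Szeged) 34 (1973), 335–343.

[STT] Sleator, D. D.; Tarjan, R. E.; Thurston, W. P.: Rotation distance, triangulations, and hyperbolic geometry. J. Amer. Math. Soc. 1 (1988), 647–681.

[Th] Thurston, W. P.: The geometry and topology of three-manifolds. Lecture notes, Princeton University, 1979.

[Vi] Vinberg, E. B.: Volumes of non-Euclidean polyhedra. Russian Math. Surveys 48 (1993), no. 2, 15–45.
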